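\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Horospherical orbits at polynomial times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-compact orbit of the horospherical group $\R^d$ in the space of unimodular lattices in $\R^{d+1}$ keeps its closure when it is sampled along a diagonal polynomial map of degree $k$ in general position, in $d+O(k^2)$ integer variables. This holds for every such orbit, and the counting exponent of the set of times can be an arbitrarily small fraction of $d$. For Diophantine lattices of large rank we also prove density at the vectors of squares, or of $k$-th powers.
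\end{abstract}

\maketitle

\section{Introduction}

Let $\R^d$ act on a space $X$ and let $\theta:\Z^s\to\R^d$ be a polynomial map. How much of the orbit of a point is seen at the times $\theta(n)$? For translations of a torus the answer is Weyl's Theorem, and for nilmanifolds it is due to Leibman \cite{leibman}: the closure of the sampled orbit is a finite union of subnilmanifolds. For a general measure preserving system there are ergodic theorems along polynomials \cite{bourgain}, but they give no information about a prescribed point.

For unipotent actions on a finite volume quotient $\Gamma\backslash G$ one expects an answer for every point. The full orbits have homogeneous closures by Ratner's Theorem \cite{ratner}. Shah \cite{shah} extended this to polynomial trajectories with real parameters, and asked what happens when the parameter is an integer; see also Margulis \cite{margulis}. The topological form of the problem, in any number of variables, is to show that the closure at integer parameters is always a finite union of homogeneous sets.

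When $G$ is semisimple the difficulty grows with the sparsity of the times. Let us say that a subset of $\R^d$ has exponent $\gamma$ if it has $T^{\gamma d+o(1)}$ points of norm at most $T$. Venkatesh \cite{venkatesh} proved equidistribution of horocycle orbits in compact quotients at the times $n^c$ for $c$ near $1$; see also \cite{fft,zheng}. For groups of higher dimension McAdam \cite{mcadam} treats almost primes, and Vishe \cite{vishe} the integer points of a quadric in many variables. In these results $\gamma$ is equal or close to $1$. Kanigowski and Radziwi\l\l{} \cite{kr} reached every $\gamma>1/2$, by showing that the non-periodic horocycle orbits in a non-compact quotient are dense at the times $n^{2-\delta}$. Andritsch \cite{andritsch} did the same for the times $(m^{2-\delta},n^{2-\delta})$ in $SL(2,\R)\times SL(2,\R)$. As he explains, the method stops short of the squares, because an orbit of size $T$ is only known to follow a given closed orbit over a distance $\sqrt T$.

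In this paper we go below the exponent $1/2$ in the space
\[
X=SL(d+1,\Z)\backslash SL(d+1,\R)
\]
of unimodular lattices in $\R\times\R^d$. We write vectors as rows $w=(w_0,w')$, and we consider the horospherical group $U=\{u(t):t\in\R^d\}$ given by
\[
(w_0,w')\,u(t)=(w_0+t\cdot w',\,w').
\]
Let $P_1,\dots,P_s$ be non-constant real polynomials of degree at most $k$, let $a_1,\dots,a_s\in\R^d$, and put
\begin{equation}\label{theta}
\theta(n)=P_1(n_1)a_1+\dots+P_s(n_s)a_s,\qquad r=k^2+k+2.
\end{equation}
Our first result determines the closure for every starting point.

\begin{theorem}[Closure at polynomial times]\label{main}
Suppose that every linear hyperplane of $\R^d$ omits at least $2r$ of the vectors $a_1,\dots,a_s$. Then for every $\Lambda\in X$ whose orbit $\Lambda U$ is not compact,
\[
\overline{\{\Lambda u(\theta(n)):n\in\N^s\}}=\overline{\Lambda U}.
\]
\end{theorem}

A compact orbit $\Lambda U$ is a torus, and there the closure is a finite union of cosets of subtori by Weyl's Theorem. So the topological problem has a positive answer at all points of $X$ for these maps. The number $2r$ does not depend on $d$, and this is what allows the times to be very sparse.

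\begin{corollary}[Sparse sets of times]\label{sparse}
Let $s=d+2k^2+2k+3$. Every dense $U$-orbit in $X$ is dense at the times
\[
\sum_{j=1}^s n_j^k\,(1,j,\dots,j^{d-1}),\qquad n_1,\dots,n_s\in\N .
\]
At most $T^{s/k}$ of these times have norm at most $T$.
\end{corollary}

Thus $\gamma\le 1/k+O(k/d)$, which is as small as we wish.

Theorem \ref{main} does not cover the map $(n_1^k,\dots,n_d^k)$, since a coordinate hyperplane omits only one of the vectors. For this map we need a condition on the lattice. Put
\[
\Lambda_H=\{w':w\in\Lambda,\ |w_0|\le H\}.
\]
We call $\Lambda$ \emph{Diophantine} if no coordinate of $w'$ vanishes for $0\ne w\in\Lambda$, and $\Lambda_H$ is $H^{-1/(d+1)}$-dense in $\R^d$ for all large $H$.

\begin{theorem}[Density at vectors of powers]\label{pure}
Let $d\ge (k+1)(2r+1)$ and let $\Lambda\in X$ be Diophantine. Then the points
\[
\Lambda\, u\big(P_1(n_1),\dots,P_d(n_d)\big),\qquad n\in\N^d,
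\]
are dense in $X$. In particular the orbit is dense at the times $(n_1^2,\dots,n_d^2)$ when $d\ge51$.
\end{theorem}

\emph{Remarks:} (a) By transference \cite[Chapter XI]{cassels}, the condition on $\Lambda_H$ holds if $|w_0^*|\gg|w^*|^{-d-1/2}$ for all non-zero $w^*$ in the dual lattice. Hence almost every lattice is Diophantine, and so is the normalized ring of integers of any totally real field of degree $d+1$. By Schmidt's Theorem \cite{schmidt} the condition on $\Lambda_H$ holds for every lattice with algebraic coordinates and dense $U$-orbit.

(b) We prove density and not equidistribution. The method needs many variables, and it says nothing about the horocycle flow at the times $n^2$.

We now describe the sections and the methods. The general plan is that of \cite{kr,andritsch}: get close to a compact $U$-orbit, fill it by Weyl's Theorem, and let its volume grow. The approximation of pieces of horocycles by closed ones was used for sparse times by Sarnak and Ubis \cite[Section 2]{sarnak-ubis}, and section \ref{approx} gives the version that we need. In the earlier works one looks for times in a \emph{ball} on which the orbit follows one closed orbit, and our times may miss all such balls. We use instead a \emph{slab}, on which a single lattice vector stays close to the line fixed by $U$. To lie in a slab is one inequality, whatever the value of $d$, and in section \ref{weyl} we solve it with $O(k^2)$ variables by Fourier analysis in the manner of Davenport and Heilbronn \cite{dh}.

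The price is that the nearby closed orbit changes along the slab. It is described by a lattice $B_t\subset\R^d$, which could degenerate or be rational in a harmful way. Both events are caused by a single vector of $B_t$, and so by just one more inequality. In sections \ref{general} and \ref{coordinate} we bound their probability by a first moment, and in section \ref{density} we deduce the theorems.

\section{Horosphere approximation}\label{approx}

We fix $\Lambda\in X$ and write $\pi(w)=w'$. After rescaling the $a_j$ we may assume that the $P_j$ are monic; in Theorem \ref{pure} we then have $s=d$, and $a_j$ is a non-zero multiple of the $j$-th coordinate vector. Implied constants may depend on $\Lambda$, the $a_j$ and the $P_j$.

Let $C$ be the closure of $\pi\Lambda$, let $E$ be its identity component, and put
\[
m=\dim E,\qquad W=\R\times E .
\]
The image of $\Lambda$ in $\R^d/E$ is the discrete group $C/E$. Therefore $\Lambda\cap W$ is a lattice in $W$, and we call its covolume $\kappa$. Since $E$ is open in $C$, the group $\pi(\Lambda\cap W)$ is dense in $E$.

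Let $Y$ be the set of lattices in $X$ whose image in $\R^d/E$ is $C/E$. It is $U$-invariant. It is also closed, since it is defined by asking that a fixed tuple of vectors be part of a basis of the dual lattice. If $m=0$ then $Y=\Lambda U$ is compact, so from now on $m\ge1$. We shall prove that the closure in our theorems is $Y$. In Theorem \ref{pure} we have $m=d$ and $Y=X$.

\begin{definition}[Closed horospheres]
For a lattice $B\subset\R^d$ let $\T(B)=\{y\in X:\pi y=B\}$. We call $B$ \emph{adapted} if $B+E=C$.
\end{definition}

If $B$ has covolume $1/\lambda$, then $\T(B)$ is a compact $U$-orbit, isomorphic to the torus $\R^d/\lambda B^*$. If moreover $B$ is adapted, then $\T(B)\subset Y$ and $B\cap E$ is a lattice in $E$ of covolume $\kappa/\lambda$.

\begin{lemma}[Filling a closed horosphere]\label{fill}
Let $B$ have covolume $1/\lambda$, let $y\in\T(B)$, and let $P$ be monic and non-constant. If $a\in\R^d$ satisfies $b\cdot a\notin\lambda\Q$ for every primitive $b\in B$, then the points $yu(P(n)a)$, $n\in\N$, are dense in $\T(B)$.
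\end{lemma}

\begin{proof}
With $e(x)=e^{2\pi ix}$, the characters of the torus are $t\mapsto e(b\cdot t/\lambda)$, $b\in B$. For $b\ne0$ the polynomial $P(n)\,b\cdot a/\lambda$ has an irrational leading coefficient, so Weyl's Theorem applies.
\end{proof}

\begin{lemma}[Large closed horospheres]\label{large}
Let $c>0$ and $\lambda_i\to\infty$. Let $B_i$ be adapted lattices of covolume $1/\lambda_i$ with no non-zero vector shorter than $c\lambda_i^{-1/m}$. Then $\bigcup_i\T(B_i)$ is dense in $Y$.
\end{lemma}

\begin{proof}
By Mahler's criterion, along a subsequence we have $B_i\cap E=\lambda_i^{-1/m}B_0g_i$, where $B_0\subset E$ has covolume $\kappa$ and $g_i\to1$ in $SL(E)$. The lattices in $W$ of covolume $\kappa$ that project onto $B_0$ form a compact horospherical orbit. It is expanded by the maps $(w_0,w')\mapsto(\lambda_iw_0,\lambda_i^{-1/m}w')$, and expanding translates of such an orbit become equidistributed \cite[Proposition 2.2.1]{km}. So, given $y\in Y$, there are lattices $M_i\subset W$ of covolume $\kappa$ with $\pi M_i=B_i\cap E$ and $M_i\to y\cap W$.

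Complete a basis of $y\cap W$ to a basis of $y$. For each added vector $w$ the set $B_i\cap(w'+E)$ is a coset of $B_i\cap E$, so it contains a point $b_i$ with $b_i\to w'$. The lattice generated by $M_i$ and the vectors $(w_0,b_i)$ is unimodular, projects onto $B_i$, and tends to $y$.
\end{proof}

Now let $v\in\Lambda\cap W$ be primitive, with $v'=\omega/L$, where $|\omega|=1$ and $L>0$. The projection along $v$,
\[
w\longmapsto z=w-L(w'\cdot\omega)\,v,
\]
sends $\Lambda$ onto a lattice $\Lambda^v\subset\R\times\omega^\perp$ of covolume $L$. If $\delta L\ge1$, every $z\in\Lambda^v$ has at least $\delta L/2$ preimages $w\in\Lambda$ with
\begin{equation}\label{lift}
w'\in z'+[0,\delta]\,\omega,\qquad |w_0-z_0|\le\delta L|v_0| .
\end{equation}

\begin{lemma}[The nearby closed horosphere]\label{nearby}
Suppose that $\lambda_t=v_0+t\cdot v'$ is positive, and define
\begin{equation}\label{base}
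b_t(z)=z'-\frac{z_0+t\cdot z'}{\lambda_tL}\,\omega,\qquad B_t=b_t(\Lambda^v).
\end{equation}
Then $B_t$ is an adapted lattice of covolume $1/\lambda_t$, and $\Lambda u(t)g_t\in\T(B_t)$ for some $g_t=1+O(1/(\lambda_tL))$ in $SL(d+1,\R)$.
\end{lemma}

\begin{proof}
Take $g_t:(w_0,w')\mapsto(w_0,w'-w_0v'/\lambda_t)$. Then $vu(t)g_t=(\lambda_t,0)$, so $\pi(wu(t)g_t)=\pi(zu(t)g_t)=b_t(z)$. The linear map $b_t$ multiplies volumes by $1/(\lambda_tL)$, and $b_t(z)\equiv w'$ modulo $E$.
\end{proof}

We call $B_t$ the \emph{base lattice}. To count its vectors we shall use the next two lemmas.

\begin{lemma}[Points in a tube]\label{tube}
Let $D>0$. For all large $H$ the set $\Lambda_H$ is $D$-dense in $C$. Whenever it is so and $H\ge1$, the number of $w\in\Lambda$ with $|w_0|\le H$ and $w'$ in a given ball of radius $D$ is
\[
\ll H\,D^m(1+D)^{d-m}.
\]
\end{lemma}

\begin{proof}
For some $H_0$ every point of $\R^d$ is within a bounded distance of $\Lambda_{H_0}$, and a bounded part of $C$ is within $D$ of a finite subset of $\pi\Lambda$. This gives the first claim. For large $R$ the group $C$ has $\gg R^dD^{-m}(1+D)^{m-d}$ points of norm at most $R$ that are $5D$-separated. Approximate them by points of $\Lambda_H$, and translate the set to be counted by the corresponding lattice vectors. The translates are disjoint and lie in the region $|w_0|\le2H$, $|w'|\le2R$, which has $O(HR^d)$ lattice points.
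\end{proof}

\begin{lemma}[Primitive vectors]\label{primitive}
Consider a lattice of rank at least $2$ in a normed space. Let $\mu_1$ be its first minimum and $\mathcal N(\rho)$ the number of its points of norm at most $\rho$. Then, with an absolute constant,
\[
\sum_{z\ \mathrm{primitive},\ \|z\|\le\delta}\frac1{\|z\|}\ll\frac1{\mu_1}+\frac{\mathcal N(3\delta)}{\delta}.
\]
\end{lemma}

\begin{proof}
At most two primitive vectors are shorter than the second minimum $\mu_2$. Let $\mu_2\le\rho\le\delta$. In the plane spanned by the first two minima, every point is within $\rho$ of a lattice point, and the ball of radius $\delta$ has at least $(\delta/5\rho)^2$ points that are $5\rho$-separated. Moving them to lattice points we get that many disjoint lattice translates of the ball of radius $\rho$ inside the ball of radius $3\delta$. Thus $\mathcal N(\rho)\le25(\rho/\delta)^2\mathcal N(3\delta)$. Now sum over $\rho=2^{-i}\delta$.
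\end{proof}

\section{Weyl sums}\label{weyl}

We keep the variable $n_s$ in reserve for Lemma \ref{fill}. Let $k_j=\deg P_j$, let $T$ be large, and choose $n_j$ independently and uniformly among the integers in $[1,T^{1/k_j}]$. We study the random time
\[
t=\sum_{j<s}P_j(n_j)a_j ,
\]
which satisfies $|t|\le AT$ for some constant $A\ge1$. Its characteristic function is
\[
F(\xi)=\prod_{j<s}f_j(\xi\cdot a_j),\qquad f_j(\alpha)=\mathbb E\,e(\alpha P_j(n_j)).
\]

\begin{lemma}[Mean value and decay]\label{sums}
\begin{enumerate}
\item For $M\ge1$ we have $\int_{-M}^M|f_j(\alpha)|^r\,d\alpha\ll_M1/T$.
\item For each $\epsilon>0$ there is $K$ such that $|f_j(\alpha)|\le\epsilon$ whenever $K/T\le|\alpha|\le1/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $l=k_j$ and $N=\lfloor T^{1/l}\rfloor$. Majorizing by a Fej\'er kernel, the integral is $\ll_M N^{-r}$ times the number of solutions of
\[
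\Big|\sum_{i\le r/2}\big(P_j(x_i)-P_j(y_i)\big)\Big|\le1,\qquad 1\le x_i,y_i\le N .
\]
Put $h_p=\sum_i(x_i^p-y_i^p)$. There are $O(N^{l(l-1)/2})$ choices for $h_1,\dots,h_{l-1}$, and then at most three for $h_l$. By orthogonality, each choice has no more solutions than the system $h_1=\dots=h_l=0$. Since $r/2>l(l+1)/2$, Vinogradov's mean value theorem (\cite{bdg}, \cite[Corollary 1.3]{wooley}) bounds their number by $O(N^{r-l(l+1)/2})$. This proves (1).

If $|f_j(\alpha)|>\epsilon$, Weyl's inequality in the form of \cite[Section 4]{green-tao} gives an integer $1\le q\ll_\epsilon1$ such that $q\alpha$ is within $O_\epsilon(N^{-l})$ of an integer. If $|\alpha|$ is small in terms of $\epsilon$, the nearest integer is $0$, and so $|\alpha|\ll_\epsilon1/T$. This proves (2).
\end{proof}

For $\omega,y\in\R^d$ let $\Delta(\omega,y)$ be the largest number $\Delta$ for which there are $r$ disjoint pairs of indices $i,j<s$ with
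\[
|(\omega\cdot a_i)(y\cdot a_j)-(\omega\cdot a_j)(y\cdot a_i)|\ge\Delta .
\]

\begin{lemma}[Upper bounds for slabs]\label{upper}
Let $\omega$ be a unit vector and $I$ an interval of length at least $1$.
\begin{enumerate}
\item If $|\omega\cdot a_j|\ge c>0$ for $r$ indices $j<s$, then $\Pb(t\cdot\omega\in I)\ll|I|/(cT)$. This remains true when all the other variables are fixed.
\item If $0\ne y\perp\omega$ and $I'$ is an interval of length at least $|y|$, then
\[
\Pb(t\cdot\omega\in I,\ t\cdot y\in I')\ll\frac{|I|\,|I'|}{\Delta(\omega,y)\,T^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (2) we may assume that $|y|=|I|=|I'|=1$, by scaling and subdivision. Majorizing by Fej\'er kernels, the probability is
\[
\ll\int_{[-1,1]^2}|F(\xi_1\omega+\xi_2y)|\,d\xi_1d\xi_2 .
\]
Keep only the factors of $F$ that belong to the $r$ pairs, and apply H\"older's inequality with exponent $r$ to each pair. In the integral of $|f_if_j|^r$ take the arguments of $f_i$ and $f_j$ as new variables. They are bounded, and the Jacobian is at least $\Delta(\omega,y)$. So Lemma \ref{sums}(1) gives (2). The proof of (1) is the same, with single factors in place of pairs.
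\end{proof}

\begin{lemma}[Lower bound for a slab]\label{lower}
Let $\omega_*$ be a unit vector such that at least $r+1$ of the numbers $\omega_*\cdot a_j$, $j<s$, are non-zero. Let $\sigma_*$ be an interior point of the interval $\sum_{j<s}[0,1]\,(\omega_*\cdot a_j)$. Then there are $K\ge1$ and $c_0>0$ such that
\[
\Pb(|t\cdot\omega-\sigma T|\le K)\ge c_0/T
\]
for all large $T$, uniformly for $(\omega,\sigma)$ in a neighbourhood of $(\omega_*,\sigma_*)$.
\end{lemma}

\begin{proof}
The function $\psi(x)=\sin^2(\pi x)/(\pi^2x^2(1-x^2))$ is a minorant of the indicator function of $[-1,1]$. Its Fourier transform is continuous, is supported in $[-1,1]$, and equals $1$ at $0$. Hence the probability is at least
\[
K\int\widehat\psi(K\xi)\,e(-\sigma T\xi)\,F(\xi\omega)\,d\xi .
\]
For $\omega$ near $\omega_*$, there are $r+1$ numbers $|\omega\cdot a_j|$ lying between two positive constants. Let $\epsilon>0$. If $K$ is large, the range $K/T\le|\xi|\le1/K$ contributes $O(\epsilon K/T)$: use Lemma \ref{sums}(2) for one factor, and Lemma \ref{sums}(1) with H\"older's inequality for $r$ others. As $T\to\infty$, the range $|\xi|\le K/T$ contributes
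\[
\frac KT\Big(\int_{-K}^Ke(-\sigma\beta)\prod_{j<s}\int_0^1e(\beta x^{k_j}\,\omega\cdot a_j)\,dx\;d\beta+o(1)\Big).
\]
The integral over $\beta$ is continuous in $(\omega,\sigma)$. At $(\omega_*,\sigma_*)$ the integrand is $O(|\beta|^{-(r+1)/k})$. So as $K\to\infty$ the integral tends to $\varrho(\sigma_*)$, where $\varrho$ is the continuous density of $\sum_jx_j^{k_j}\,\omega_*\cdot a_j$ for independent $x_j$ uniform in $[0,1]$. Each non-zero summand has a density bounded below on its range. Thus $\varrho$ is at least a positive multiple of the convolution of the indicator functions of these ranges, and $\varrho(\sigma_*)>0$. Now choose $\epsilon$, then $K$, and then the neighbourhood.
\end{proof}

\section{The base lattice: vectors in general position}\label{general}

We first choose the slabs, for both theorems. Renumber so that $a_s$ is not orthogonal to $E$. Choose a unit vector $\omega_*\in E$ with $\omega_*\cdot a_s\ne0$, and a number $\sigma_*$, as follows.
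\begin{itemize}
\item If $m\ge2$, two of the $a_j$ with $j<s$ give independent linear forms on $E$. So we can make the numbers $\omega_*\cdot a_j$, $j<s$, take both signs, and we put $\sigma_*=0$. In Theorem \ref{pure} we also ask that no coordinate of $\omega_*$ vanish.
\item If $m=1$, we choose the sign of $\omega_*$ so that some $\omega_*\cdot a_j$, $j<s$, is positive, and we take $\sigma_*>0$ small.
\end{itemize}
Lemma \ref{lower} applies, and we fix its constant $K$.

The line $\R\times\{0\}$ is dense in the torus $W/(\Lambda\cap W)$, and hence so is each of its halves. Thus the vectors of $\Lambda\cap W$ with negative first coordinate project densely to $E$. Dividing them by positive integers, we obtain a sequence of primitive vectors $v\in\Lambda\cap W$ with
\begin{equation}\label{vs}
v_0<0,\qquad v'=\omega/L,\qquad |\omega|=1,\qquad\omega\to\omega_*,\qquad L\to\infty .
\end{equation}
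Necessarily $v_0\to-\infty$. Fix $\lambda\ge1$, put $\tau=(\lambda-v_0)L$, and let $\Pb_v$ be the probability conditioned on the slab
\begin{equation}\label{slab}
|t\cdot\omega-\tau|\le K .
\end{equation}
On the slab we have $|\lambda_t-\lambda|\le K/L$.

\begin{definition}[Order of limits]
If $m\ge2$ we first let $T\to\infty$ with $v$ fixed, and then let $v$ run through \eqref{vs}. If $m=1$ we put $T=\tau/\sigma_*$ and let $v$ run through \eqref{vs}. The symbol $\limsup$ refers to this procedure.
\end{definition}

In both cases Lemma \ref{lower} shows that the slab eventually has probability at least $c_0/T$. The next result says that the vectors of $B_t$ do not concentrate.

\begin{proposition}[First moment]\label{moment}
Assume the hypotheses of Theorem \ref{main}, or those of Theorem \ref{pure} with the sequence \eqref{vs} chosen as in Lemma \ref{free} below. Let $0<\delta\le R$ and $\eta>0$. For each $v$ and each $z\in\Lambda^v$ let $I_z\subset[-R,R]$ be an interval of length at most $\eta$. Then
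\[
\limsup\sum_{\substack{z\in\Lambda^v\ \mathrm{primitive}\\ 0<|z'|\le\delta}}\Pb_v\big(b_t(z)\cdot\omega\in I_z\big)\ll\lambda\,\eta\,\delta^{m-1}(1+\delta)^{d-m}.
\]
The implied constant does not depend on $\lambda,\eta,\delta$ or $R$.
\end{proposition}

Call $p(z)$ the probability in the sum. By \eqref{base}, the event in question puts $t\cdot z'$ in a fixed interval of length at most $\lambda L\eta+2KR$. For large $L$ we enlarge it to length $2\lambda L\eta\ge|z'|$, and Lemma \ref{upper}(2) gives
\begin{equation}\label{single}
p(z)\ll\frac{\lambda L\eta}{T\,\Delta(\omega,z')}.
\end{equation}
Also, if $p(z)\ne0$ then for some time $t$ in the slab
\begin{equation}\label{relevant}
|z_0+t\cdot z'|\le2\lambda LR .
\end{equation}

\begin{proof}[Proof of Proposition \ref{moment} for Theorem \ref{main}]
The $a_j$ still span $\R^d$ after removing $a_s$ and any $2r-2$ others. So for orthonormal $\omega,y$ we can pick, one after another, $r$ disjoint pairs with non-zero determinant; that is, $\Delta(\omega,y)>0$. By continuity and compactness,
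\[
\Delta(\omega,z')\gg|z'| .
\]

Suppose first that $m\ge2$. No non-zero $z\in\Lambda^v$ has $z'=0$. Otherwise the plane $\R\times\R\omega$ would be spanned by vectors of $\Lambda$, the image of $\Lambda$ in $\R^d/\R\omega$ would be discrete, and $m\le1$. For fixed $v$, only finitely many $z$ have $|z'|\le\delta$ and $|z_0|\le4\lambda LR$. Hence \eqref{relevant} shows that for large $T$ every $z$ in the sum with $p(z)\ne0$ has
\begin{equation}\label{cone}
|z_0|\le2AT|z'| .
\end{equation}
For these vectors $|z'|$ equals the norm $\|z\|=\max(|z'|,|z_0|/2AT)$. By \eqref{single} and Lemma \ref{primitive}, the sum is
\[
\ll\frac{\lambda L\eta}{T}\Big(\frac1{\mu_1}+\frac{\mathcal N(3\delta)}\delta\Big).
\]
We have $T\mu_1\to\infty$ as $T\to\infty$, because the non-zero vectors with $T\|z\|$ bounded lie in a fixed finite set, and each of them has $z'\neq0$. Next, for large $T$, the preimages \eqref{lift} of a vector with $\|z\|\le3\delta$ satisfy $|w_0|\le7AT\delta$ and $|w'|\le4\delta$. Lemma \ref{tube} then gives
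\[
\delta L\,\mathcal N(3\delta)\ll T\delta\cdot\delta^m(1+\delta)^{d-m},
\]
and the result follows.

Now let $m=1$. Then $\omega=\omega_*$, and $z'$ runs through a fixed lattice of covolume $1/\kappa$ in $\omega^\perp$. So there are $O((1+\delta)^{d-1})$ choices of $z'$, and all have $|z'|\gg1$. Since $T/L\to\infty$, \eqref{cone} holds again. For a given $z'$ the values of $z_0$ form a progression of difference $\kappa L$, so $O(T|z'|/L)$ of them satisfy \eqref{cone}. By \eqref{single} each $z'$ contributes $O(\lambda\eta)$.
\end{proof}

\section{The base lattice: coordinate vectors}\label{coordinate}

In this section we assume the hypotheses of Theorem \ref{pure}. Now $\Delta(\omega,z')$ can vanish, because on the slab the form $t\cdot z'$ may involve only a few variables. We first make sure that it always involves at least one.

\begin{lemma}[Choice of the slabs]\label{free}
The sequence \eqref{vs} can be chosen so that
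\[
h(z)=\dist(z',\R\omega+\R a_d)
\]
is positive for every non-zero $z\in\Lambda^v$.
\end{lemma}

\begin{proof}
Let $\bar w\in\R^{d-1}$ consist of the first $d-1$ coordinates of $w'$. The map $w\mapsto\bar w$ is injective on $\Lambda$. If $v$ fails the condition, then the image of $\Lambda$ meets the line $\R\bar v$ in a group of rank at least $2$. At each step of \eqref{vs} we can find $d-1$ candidates for $v$ with the $\bar v$ linearly independent. If all of them failed, $\Lambda$ would have rank at least $2(d-1)>d+1$.
\end{proof}

Let $D(z)\le h(z)$ be the distance from $z'$ to the union of the subspaces spanned by $\omega$, $a_d$ and $2r-2$ further vectors $a_j$. Then
\begin{equation}\label{deltaD}
\Delta(\omega,z')\gg D(z).
\end{equation}
Indeed, the coordinates $\omega_j$ stay away from $0$, so the determinant of a pair $i,j$ is comparable to $|z'_i/\omega_i-z'_j/\omega_j|$. Assume $D(z)>0$ and take a maximal family of disjoint pairs for which this difference is at least $D(z)/2$. If there were fewer than $r$ pairs, then the ratios $z_j'/\omega_j$ for the remaining $j<d$ would be within $D(z)/2$ of one number $\mu$. So $z'-\mu\omega$ would be within $D(z)/2$ of the span of $a_d$ and $2r-2$ further $a_j$, which is absurd.

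\begin{proof}[Proof of Proposition \ref{moment} for Theorem \ref{pure}]
We write $O_v$ when the constant may depend on everything except $T$, $H$ and $z$. On the slab $t\cdot a_d=0$ and $t\cdot\omega=O_v(1)$. So by \eqref{relevant} the vectors with $p(z)\ne0$ satisfy
\[
|z_0|\le AT\,h(z)+O_v(1).
\]
Only finitely many $z$ with $|z'|\le\delta$ have $z_0$ in a bounded range, and $h(z)>0$ for each of them. Hence the minimum of $Th(z)$ over the vectors in the sum with $p(z)\ne0$ tends to infinity with $T$. We split these vectors into dyadic classes
\[
H\le Th(z)<2H .
\]
Here $H\le T\delta$, the smallest $H$ that occurs tends to infinity, and $|z_0|\le4AH$.

Let $H^{-1/(d+1)}\le D\le\delta$. If $z$ is in the class $H$ and $D(z)\le D$, its preimages \eqref{lift} have $|w_0|\le5AH$. Their projections $w'$ have norm at most $2\delta$ and are within $D$ of one of $O(1)$ subspaces of dimension $2r$, so they lie in $O((\delta/D)^{2r})$ balls of radius $D$. Since $\Lambda$ is Diophantine, Lemma \ref{tube} applies to each ball, and the number of such $z$ is
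\begin{equation}\label{count}
\ll\frac HL\,\delta^{2r-1}D^{d-2r}.
\end{equation}
By \eqref{single} and \eqref{deltaD}, those with $D/2<D(z)\le D$ contribute
\[
\ll\lambda\eta\,\frac HT\,\delta^{2r-1}D^{d-2r-1}.
\]
The sum of this over dyadic $D\le\delta$ and $H\le T\delta$ is $O(\lambda\eta\,\delta^{d-1})$.

There remain the vectors with $D(z)\le H^{-1/(d+1)}$. By \eqref{count} there are $O_v(H^{(2r+1)/(d+1)})$ of them in the class $H$. We claim that each has
\begin{equation}\label{few}
p(z)=O_v(H^{-1/(k+1)}).
\end{equation}
As $(2r+1)(k+1)<d+1$, their total contribution then tends to $0$ with $T\to\infty$, and the proof is finished.

If $TD(z)\ge H^{1/(k+1)}$, then \eqref{few} follows from \eqref{single} and \eqref{deltaD}. Otherwise $z'$ is within $D(z)$ of a vector $\mu\omega+\nu a_d+y$, where $\mu=O(\delta)$ and $y$ is supported on a set $S$ of $2r-2$ indices smaller than $d$. We have $|y|\ge h(z)-D(z)\ge H/2T$. On the slab, the event $b_t(z)\cdot\omega\in I_z$ puts $t\cdot y$ in a fixed interval of length $O_v(H^{1/(k+1)})$. Take $j\in S$ with $|y_j|$ largest, and fix the other variables of $S$. Then $P_j(n_j)$ must lie in an interval of length $\ell=O_v(TH^{-k/(k+1)})$, and this happens for $O(1+\ell^{1/k_j})$ integers $n_j$. So the condition on $t\cdot y$ has probability $O_v(H^{-1/(k+1)})$. For fixed values of the variables in $S$, the slab has probability $O(1/T)$ by Lemma \ref{upper}(1), since at least $r$ variables remain. Dividing by the probability of the slab we obtain \eqref{few}.
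\end{proof}

\section{Density of polynomial orbits}\label{density}

Let $Z$ be the closure of $\{\Lambda u(\theta(n)):n\in\N^s\}$. We assume the hypotheses of either theorem.

\begin{proposition}[Closed horospheres in the closure]\label{inside}
There is $c>0$ such that for all but countably many $\lambda\ge1$ the set $Z$ contains $\T(B)$ for some adapted lattice $B$ of covolume $1/\lambda$ with no non-zero vector shorter than $c\lambda^{-1/m}$.
\end{proposition}

\begin{proof}
For $O\subset\R^d$ let $\mathcal E(O)$ be the event that $b_t(z)\in O$ for some primitive $z\in\Lambda^v$ with $z'\ne0$. Recall from \eqref{base} that $z'$ is the component of $b_t(z)$ orthogonal to $\omega$.

Let $O_0$ be the open ball of radius $\delta=c\lambda^{-1/m}$ about $0$. Proposition \ref{moment} with $I_z=[-\delta,\delta]$ gives $\limsup\Pb_v(\mathcal E(O_0))\ll\lambda\delta^m=c^m$. We fix $c<\min(1,\kappa/2)$, independently of $\lambda$, so that this upper limit is at most $1/4$.

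Enumerate $\Q\times\N$ as $(\rho_i,R_i)$, $i\ge1$, and put
\[
O_i=\{b:\ |b|<R_i,\ |b\cdot a_s-\lambda\rho_i|<\eta_i\}.
\]
We have $b_t(z)\cdot a_s=z'\cdot a_s+(b_t(z)\cdot\omega)(\omega\cdot a_s)$, and $\omega\cdot a_s$ stays away from $0$. So $b_t(z)\in O_i$ confines $b_t(z)\cdot\omega$ to an interval $I_z$ of length $O(\eta_i)$. By Proposition \ref{moment} we can choose $\eta_i>0$ with $\limsup\Pb_v(\mathcal E(O_i))\le2^{-i-2}$.

These bounds add up to $1/2$. Hence for every $N$ there are a vector $v$ with $L\ge N$ and a time $t=\sum_{j<s}P_j(n_j)a_j$ in the slab \eqref{slab} for which none of $\mathcal E(O_0),\dots,\mathcal E(O_N)$ occurs. A primitive $z$ with $z'=0$ exists only when $m=1$, and then $b_t(z)=\pm\kappa\omega_*/\lambda_t$, which is longer than $\delta$ for large $N$. So $B_t$ has no non-zero vector shorter than $\delta$.

Let $N\to\infty$, so that $\lambda_t\to\lambda$ and $g_t\to1$. By Mahler's criterion, along a subsequence the lattices $B_t$ have bases $b_1,\dots,b_d$ converging to a basis of a lattice $B$. This lattice has covolume $1/\lambda$ and no non-zero vector shorter than $\delta$. It is adapted, because the images of the $b_i$ in the discrete group $C/E$ are eventually constant. By Lemma \ref{nearby}, $\Lambda u(t)g_t$ has a basis $(\lambda_t,0),(\beta_1,b_1),\dots,(\beta_d,b_d)$ with $0\le\beta_i<\lambda_t$. Thus along a further subsequence $\Lambda u(t)$ converges to some $y\in\T(B)$. Since $n_s$ has not been used,
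\[
yu(P_s(n)a_s)\in Z\qquad\text{for all }n\in\N .
\]

Every primitive $b\in B$ is a limit of vectors $b_t(z)$ with $z$ primitive. If $z'\ne0$ infinitely often, then $b$ lies in none of the open sets $O_i$, and so $b\cdot a_s\notin\lambda\Q$. Otherwise $m=1$ and $b=\pm\kappa\omega_*/\lambda$, and the same conclusion holds unless $\lambda^2\in\kappa(\omega_*\cdot a_s)\Q$. We exclude these values of $\lambda$. Lemma \ref{fill} now gives $\T(B)\subset Z$.
\end{proof}

Letting $\lambda\to\infty$ in Proposition \ref{inside} and applying Lemma \ref{large}, we get $Y\subset Z$. Since $Z\subset\overline{\Lambda U}\subset Y$, this proves Theorems \ref{main} and \ref{pure}. Finally, a linear hyperplane contains at most $d-1$ of the vectors $(1,j,\dots,j^{d-1})$, so for $s=d+2r-1$ it omits at least $2r$ of them. The first coordinate of the times in Corollary \ref{sparse} is $n_1^k+\dots+n_s^k$, which gives the bound for their number, and the Corollary follows.

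\end{document}
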